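\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Ancient Stacks of Pancakes in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 2$ we construct embedded ancient mean curvature flows in $\R^{n+1}$ made of any number, finite or infinite, of pancakes joined by necks. The thicknesses of the pancakes are arbitrary. The gaps between them are arbitrary if $n\geq3$ and must vanish if $n=2$. This proves a conjecture of Mramor and Yudowitz and extends it to surfaces. We also construct, for every $n\geq2$, a closed embedded ancient flow which sweeps out exactly a halfspace.
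\end{abstract}
\maketitle

\section{Introduction}

A mean curvature flow (MCF) is called ancient if it is defined on a time interval that is unbounded below. Blow-ups at singularities are of this kind, and much effort has gone into constructing and classifying such flows. The basic closed example in a slab is the convex, rotationally symmetric ``ancient pancake'' of Bourni, Langford and Tinaglia \cite{BLT}; see also \cite{Wang}, and \cite{MSS} for recent restrictions on flows in slabs. Mramor and Yudowitz \cite{MY} found a non-convex example when $n\geq3$, a reflection symmetric stack of two pancakes. They left open the cases of more pancakes and of $n=2$, and conjectured that a half-infinite stack exists for $n\geq3$.

In this article we determine exactly which families of parallel slabs can be filled by a stack. Write points of $\R^{n+1}$ as $(x,y)\in\R\times\R^n$. Let $J\subset\Z$ be an interval with at least two elements, possibly infinite, and let $\cI=\{(a_j,b_j)\}_{j\in J}$ be a locally finite family of intervals with $a_j<b_j\leq a_{j+1}$. Put $w_j=b_j-a_j$ and $c_j=(a_j+b_j)/2$.

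\begin{defn}
A \textbf{stack over $\cI$} is a smooth, connected, properly embedded MCF $\Sigma_t\subset\{\inf a_j<x<\sup b_j\}$, $t\in(-\infty,0]$, obtained by rotating a graph $|y|=u(x,t)$ about the $x$-axis, such that:
\begin{enumerate}[label=(\alph*)]
\item The critical points of $u(\cdot,t)$ are nondegenerate. They consist of a local maximum $p_j(t)$ for each $j\in J$, and a local minimum $q_j(t)\in(c_j,c_{j+1})$ between $p_j(t)$ and $p_{j+1}(t)$ whenever $j,j+1\in J$.
\item As $t\to-\infty$, $u\to\infty$ locally uniformly on each $(a_j,b_j)$, while $u$ stays locally uniformly bounded on each gap $(b_j,a_{j+1})$.
\end{enumerate}
We write $M_j(t)=u(p_j(t),t)$ and $m_j(t)=u(q_j(t),t)$.
\end{defn}

Our main result is the following.

\begin{thm}\label{main}
Let $n\geq2$. A stack over $\cI$ exists if and only if $n\geq3$ or all the gaps are empty. In that case, for any numbers $\rho_j>0$ there are $R_j^*=R_j^*(n,\cI,\rho_{j-1},\rho_j)$ such that, for any $R_j\geq R_j^*$, some stack over $\cI$ has these properties:
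\begin{enumerate}
\item $m_j(0)=\rho_j$ and $M_j(0)=R_j$ for all $j$.
\item As $t\to-\infty$, both $M_j(t)/|t|$ and $u(x,t)/|t|$ tend to $\pi/w_j$, the latter locally uniformly in $x\in(a_j,b_j)$.
\item If $b_j=a_{j+1}$, then $m_j(t)\to0$ as $t\to-\infty$.
\item If $\cI$, $(\rho_j)$ and $(R_j)$ are symmetric under $x\mapsto-x$, then so is $\Sigma_t$.
\end{enumerate}
\end{thm}

The rate in (2) is that of the ancient pancake of thickness $w_j$. Two symmetric slabs with $n\geq3$ give the main theorem of \cite{MY}. Taking $(a_j,b_j)=(j-1,j)$ gives the next statement, whose second half is Conjecture 1.1 of \cite{MY} together with the case $n=2$.

\begin{cor}
For all $n\geq2$ and $k\geq2$ there is a closed, embedded, non-convex ancient stack of $k$ pancakes in a slab of $\R^{n+1}$. There is also a half-infinite stack for which the convex hull of $\bigcup_t\Sigma_t$ is a halfspace.
\end{cor}

The role of the dimension confirms two heuristics in \cite{MY}. A neck spanning a nonempty gap ought to be modeled on a catenoid, and no catenoid of $\R^3$ fits in a slab. On the other hand, it was suggested there that a neck might emerge from the axis at $t=-\infty$. By (3) this does happen, in every dimension. Chen and Sun \cite{CS} found a related degeneration as $t\to+\infty$.

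Halfspaces are of interest because of a theorem of Chini and M{\o}ller \cite{CM}: the convex hull of the region reached by a proper ancient flow is a hyperplane, a slab, a halfspace or all of space. They asked which cases occur. Convex flows never give a halfspace \cite{Wang}. Ma \cite{Ma} found closed \emph{immersed} curves which do, and remarked that noncompact examples in the plane are easier to obtain. As far as we know, no closed embedded example has been found in any dimension. Our method provides one.

\begin{thm}\label{closed}
For every $n\geq2$ there is an ancient MCF $\Sigma_t\subset\R^{n+1}$, $t\leq0$, of smoothly embedded, rotationally symmetric $n$-spheres such that the convex hull of $\bigcup_t\Sigma_t$ is the halfspace $\{x>0\}$.
\end{thm}

This flow is a half-infinite stack which has already lost all but finitely many of its pancakes at any given time. The idea of discarding the pieces of an infinite configuration one at a time is taken from \cite{Ma}.

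As in \cite{MY}, we take limits of ``old-but-not-ancient'' flows selected by a continuity argument. There a single neck is tuned. We tune all necks and tips at once, using Wa\.zewski's topological method \cite{Waz}. This requires a region which the critical values can leave only transversally. We obtain it from two explicit barriers for the slope of the profile curve, regarded as a function of its height. Comparing slopes at equal heights is a pointwise form of the intersection arguments of \cite{AAG}. The barrier for the necks does not need the catenoid to lie in a slab, which is why surfaces are covered. All our flows are smooth, so weak solutions are not needed.

The planar counterparts of our stacks are the chains of grim reapers of Angenent and You \cite{AY}, for which a classification is now available \cite{CSSZ}. We do not prove that a stack is determined by the data in Theorem \ref{main}, nor do we identify the backward limit in a nonempty gap, which should be a catenoid. The case $n=1$ of Theorem \ref{closed}, raised in \cite{Ma}, is not addressed.

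\section{Preliminaries}

\subsection{Rotationally symmetric flows}
Put $r=|y|$ and $N=n-1\geq1$. The rotation of the graph $r=u(x,t)$ moves by MCF when
\begin{equation}\label{graph}
u_t=\frac{u_{xx}}{1+u_x^2}-\frac Nu.
\end{equation}
We call a closed hypersurface $\{|y|^2=f(x)\}$ \textbf{admissible} if $f$ is smooth on a compact interval, is positive inside it, has simple zeros at its ends, and has only nondegenerate critical points. This is an open condition among rotationally symmetric hypersurfaces. The local maxima of $u=\sqrt f$ are the \textbf{tips}, the local minima are the \textbf{necks}, and the two points on the axis are the \textbf{poles}. These points cut the profile curve into monotone arcs, the \textbf{sheets}. Besides the maximum principle and the smooth dependence of closed flows on their initial data, we use the following known results.

\begin{thm}[Sturmian principle \cite{An88}]\label{sturm}
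Let $w$ be either $u_x$ or the difference of two solutions of \eqref{graph}, and assume that no $w(\cdot,t)$ vanishes identically.
\begin{enumerate}
\item A multiple zero of $w(\cdot,t)$ is the limit, as $s\uparrow t$, of two distinct points at which $w(\cdot,s)$ changes sign.
\item In a region bounded by two continuous curves $x=x^\pm(t)$ on which $w\neq0$, the number of zeros of $w(\cdot,t)$, with multiplicity, is at most the number of sign changes of $w(\cdot,s)$ for any $s<t$.
\end{enumerate}
\end{thm}

\begin{thm}[Interior estimates \cite{EH,CoMi}]\label{interior}
\leavevmode
\begin{enumerate}
\item If a MCF satisfies $|\langle\nu,e\rangle|\geq c>0$ in a backward parabolic ball, for a fixed unit vector $e$, then its curvature and all derivatives of its curvature are bounded in the ball of half the size. The bounds depend only on $n$, $c$, the radius and the order.
\item If a graph $x=v(y,t)$ moves by MCF over $B_1(y_0)\times[t_0-1,t_0]$, then each derivative of $v$ at $(y_0,t_0)$ is bounded in terms of $n$, the order and the oscillation of $v$.
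\end{enumerate}
\end{thm}

Enclosing a thin neck by Angenent's shrinking doughnut \cite{An92} gives:

\begin{lem}\label{torus}
There is $\theta=\theta(n)>0$ with the following property. Suppose $0<u(\cdot,t_0)\leq\theta h$ on $[x_0-h,x_0+h]$, and the flow is smooth on $[t_0,t_1]$ with $u(x_0,\cdot)>0$. Then $t_1<t_0+h^2$ and $u(x_0,t_1)<h$.
\end{lem}

The stationary solutions of \eqref{graph} are the translates of the \textbf{catenoids} $U_\varrho(x)=\varrho\, U_1(x/\varrho)$, where $U_1$ is even and convex with $U_1(0)=1$. If $n\geq3$, then $U_1$ is defined on a bounded interval and tends to $\infty$ at its ends.

Our inner barriers are rotated Angenent ovals, which also underlie \cite{BLT}. The \textbf{oval} with parameter $\lambda$ and radius $\ell$ is
\begin{equation}\label{oval}
\cosh(\lambda r)=\cosh(\lambda\ell)\cos\lambda(x-x_0),\qquad |x-x_0|<\frac{\pi}{2\lambda}.
\end{equation}
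The radial component of its normal is $\sinh(\lambda r)/\sinh(\lambda\ell)$. So the curvature $\kappa=\lambda\cosh(\lambda r)/\sinh(\lambda\ell)$ of its profile is its largest principal curvature. If $\dot\ell=-n\lambda\coth(\lambda\ell)$, the oval moves inwards with speed $n\kappa\geq H$, and is therefore an inner barrier for MCF. We call this a \textbf{fast oval}. Its radius decreases at rate at most $2n\lambda$ while $\lambda\ell\geq1$.

\subsection{The slope as a function of the height}
Let $\psi=(1+u_x^2)^{-1/2}$ be the radial component of the normal. It equals $1$ at tips and necks and $0$ at the poles. On a sheet we regard $\psi$ as a function of $(r,t)$, and then the mean curvature is
\[
H[\psi]=\psi_r+\frac Nr\psi .
\]
An increasing sheet is a graph $x=v(r,t)$ with
\begin{equation}\label{sheet}
v_r=\frac{\psi}{\sqrt{1-\psi^2}},\qquad v_t=\frac{H[\psi]}{\sqrt{1-\psi^2}}.
\end{equation}
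On a decreasing sheet both signs are reversed. Equating $v_{rt}$ and $v_{tr}$ shows that on every sheet $\cP\psi=0$, where
\begin{align*}
\cP\psi&=\psi_t-(1-\psi^2)H[\psi]_r-\psi\psi_rH[\psi]\\
&=\psi_t-(1-\psi^2)\psi_{rr}-\psi\psi_r^2-\frac Nr\psi_r+\frac N{r^2}\psi(1-\psi^2).
\end{align*}

\begin{lem}\label{comp}
Let $\Gamma_t$, $t\in[t_0,t_1]$, be a continuous family of arcs of the profile curve of a smooth flow, each endpoint being a critical point of $u$ or a pole. Let $\chi(r,t)$ be smooth on the range of $(u,t)$ over these arcs, with $0\leq\chi\leq\min\{1,Cr\}$ and with $\cP\chi\leq0$ for $r>0$. If $\psi\geq\chi$ on $\Gamma_{t_0}$, then $\psi\geq\chi$ on every $\Gamma_t$. For $t>t_0$ the inequality is strict at interior points of sheets where $\cP\chi<0$.
\end{lem}

\begin{proof}
Let $w=\chi-\psi$ and $C'>\sup(2|\chi_{rr}|+\chi_r^2+3N\chi^2/r^2)$. A positive maximum of $e^{-C't}w$ occurs at a time $t>t_0$ and at a point with $\psi<1$ and $r>0$, hence inside a sheet. There $w_r=0$, $w_{rr}\leq0$ and $w_t\geq C'w$, so
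\[
\cP\chi-\cP\psi\geq w_t+(\chi^2-\psi^2)\chi_{rr}-w\chi_r^2+\frac N{r^2}w(1-\chi^2-\chi\psi-\psi^2)>0,
\]
which is a contradiction. At an interior zero of $w\leq0$ the same computation gives $\cP\chi\geq0$. This proves the last assertion.
\end{proof}

Our first barrier is an oval whose tip moves exactly by its mean curvature.

\begin{lem}\label{tip}
Let $\lambda>0$ and $L_0\geq10N/\lambda$. The solution of
\[
\dot L=-\Lambda\coth(\Lambda L)-\frac NL,\qquad \dot\Lambda=\frac{6N\Lambda}{L^2},\qquad L(0)=L_0,\quad\Lambda(0)=2\lambda
\]
exists for all $t\leq0$, with $\lambda\leq\Lambda\leq2\lambda$ and $L_0+\lambda|t|\leq L\leq L_0+3\lambda|t|$. The function $\chi=\sinh(\Lambda r)/\sinh(\Lambda L)$ satisfies $\cP\chi<0$ for $0<r<L$. The profile $\underline u$ of the oval with parameter $\Lambda(t)$ and radius $L(t)$ is a subsolution of \eqref{graph}.
\end{lem}

\begin{proof}
Going backwards in time, as long as $\Lambda\geq\lambda$ we have $\lambda\leq-\dot L\leq3\lambda$, and so $\log(2\lambda/\Lambda)\leq6N/(\lambda L_0)<\log2$. This proves the first assertion.

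Put $z=\Lambda r$, $Z=\Lambda L\geq10$ and $h(z)=z\coth z$. The function $g(z)=(h(z)-1)/z^2=\sum_{i\geq1}2/(z^2+\pi^2i^2)$ is strictly decreasing. Direct computation gives
\[
\frac{\cP\chi}{\chi}=-\frac{6N}{L^2}\big(h(Z)-h(z)\big)-N\Lambda^2\big(g(z)-g(Z)\big)+N\Big(\frac1{L^2}-\frac{\chi^2}{r^2}\Big).
\]
The last term is at most $N(1-\chi^2)/L^2$, and $1-\chi^2\leq2(Z-z)\coth Z\leq3(Z-z)$. Since $h$ is convex with $h(0)=1$, we have $h(Z)-h(z)\geq(Z-z)(h(Z)-1)/Z\geq(Z-z)/2$. Hence $\cP\chi<0$.

Finally, let $E=\underline u_t-\underline u_{xx}/(1+\underline u_x^2)+N/\underline u$. It is even about $x_0$, and it vanishes at $x_0$ by the equation for $L$. On the increasing sheet $x=v(r,t)$ of the oval, the function
\[
e=v_t-\frac{H[\chi]}{\sqrt{1-\chi^2}}=-\frac{E}{\underline u_x}
\]
therefore tends to $0$ as $r\uparrow L$. Also $e_r=(1-\chi^2)^{-3/2}\cP\chi<0$. Thus $e>0$, and $E\leq0$.
\end{proof}

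The second barrier is a perturbation of a tiny expanding catenoid. Its term of order $7/4$ is what will make the necks exit transversally.

\begin{lem}\label{neck}
Let $\lambda,L_0>0$, and put $K=100(\lambda+1)$ and $\mu=K^2/12$. For $A_0>0$ let $A=A_0e^{\mu t}$, $\eps=A^8$, $s=r-\eps$, and
\[
\chi=\alpha+\beta,\qquad \alpha=\Big(\frac\eps r\Big)^Ne^{-\dot\eps s},\qquad\beta=As^{7/4}e^{Ks}.
\]
If $A_0$ is small enough, then for $t\leq0$ and $\eps(t)<r\leq L_0+3\lambda|t|$ we have $\chi<1$, $\beta\leq e^{-|t|}$ and $\cP\chi\leq0$.
\end{lem}

\begin{proof}
Write $V=\dot\eps=8\mu\eps$. We have $s^{3/4}re^{Ks}\leq e^{2Kr}$ and $\mu-6K\lambda\geq1$, so for small $A_0$
\[
\beta\leq\frac{s}{10r}e^{-|t|}.
\]
Since $1-\alpha\geq s/r$, it follows that
\begin{equation}\label{n1}
1-\chi\geq\frac9{10}(1-\alpha)\geq\frac{9s}{10r}.
\end{equation}
We may also assume that $V\leq K$, $3V\leq N/(10\eps)$, $12\mu\eps\leq K$ and $96N\mu A\leq1$.

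Put $W=H[\beta]$. Since $H[\alpha]=-V\alpha$,
\[
\cP\chi=(\alpha_t+V\alpha_r)+\beta_t+V\chi(\alpha\beta_r-\beta\alpha_r)-\chi\chi_rW-(1-\chi^2)W_r .
\]
The first four terms are estimated by
\begin{gather*}
\alpha_t+V\alpha_r=\Big(\frac{NVs}{\eps r}-\dot Vs\Big)\alpha\leq8N\mu\frac sr\alpha,\qquad\beta_t\leq\mu\beta,\\
\alpha\beta_r-\beta\alpha_r=\alpha(W+V\beta)\leq2\alpha W,\qquad-\chi_r\leq\Big(\frac Nr+V\Big)\alpha .
\end{gather*}
Hence
\begin{equation}\label{n2}
\cP\chi\leq8N\mu\frac sr\alpha+\mu\beta+\chi\alpha\Big(\frac Nr+3V\Big)W-(1-\chi^2)W_r.
\end{equation}
From $s\beta_r\geq\frac74\beta$ and
\[
\beta_{rr}=Ae^{Ks}\Big(\frac{21}{16}s^{-1/4}+\frac72Ks^{3/4}+K^2s^{7/4}\Big)\geq\frac{3\beta_r}{4s}
\]
we get $sW_r\geq\frac34W$ and $W_r\geq\beta_{rr}$. Bernoulli's inequality gives $\alpha Ns/\eps\leq1-\alpha$. So by \eqref{n1},
\[
s\chi\alpha\Big(\frac Nr+3V\Big)\leq\frac{11}{10}\chi(1-\alpha)\leq\frac{11}9\chi(1-\chi)\leq\frac{11}{18}(1-\chi^2).
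\]
The last two terms of \eqref{n2} thus add up to at most $-\frac5{27}(1-\chi^2)W_r\leq-\frac s{6r}\beta_{rr}$.

It remains to check that $8N\mu\alpha+\mu\beta r/s\leq\beta_{rr}/6$. First, $\alpha\leq(\eps/s)^{1/4}=A^2s^{-1/4}$, so $8N\mu\alpha\leq\beta_{rr}/12$. Second, $\mu\beta r/s=\mu Ae^{Ks}(\eps s^{3/4}+s^{7/4})\leq\beta_{rr}/12$.
\end{proof}

\section{Construction of the Ancient Solutions}

We first build closed flows on long time intervals $[-T,0]$ whose critical values at time $0$ are prescribed. The estimates for each pancake will involve only the data near it, so that we can let both $T$ and the number of pancakes tend to infinity. We then rule out nonempty gaps when $n=2$, and finally adapt the construction to prove Theorem \ref{closed}.

\subsection{The old-but-not-ancient flows}\label{old}
Here $n\geq2$ and $\cI$ are arbitrary. Omitting terms whose indices do not occur, choose $D_j\geq\max\{w_j,|c_{j\pm1}-c_j|\}$ and set
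\begin{gather*}
B_j=\max\{1,\,3\rho_j,\,4N(c_{j+1}-c_j)\},\qquad \lambda_j=\frac{10n\pi}{w_j},\\
\Phi_j(d)=D_j+2+4nD_j\log\frac{2}{\sin(d/4nD_j)}\qquad(0<d\leq w_j/2),\\
S_j=\Phi_j(w_j/4)+3\max\{B_{j-1},B_j\},\qquad R_j^*=S_j+D_j+2 .
\end{gather*}
Let $R_j\geq R_j^*$. Let $L_j$ and $\chi_j^{\rm tip}$ come from Lemma \ref{tip} with $\lambda=\lambda_j$ and $L_j(0)\geq R_j+1$. Let $\eps_j$ and $\chi_j^{\rm neck}$ come from Lemma \ref{neck} with $\lambda=\max\{\lambda_j,\lambda_{j+1}\}$ and $L_0=\max\{L_j(0),L_{j+1}(0)\}$, and with $\eps_j(0)<\rho_j/2$.

Now fix a finite subinterval of $J$, labeled $\{1,\dots,k\}$. Take $T$ large, depending on all these data, and put $\eta=1/T\leq\min_j w_j/8$. The parameter $\sigma=(m_1^0,\dots,m_{k-1}^0,M_1^0,\dots,M_k^0)$ ranges over the box $Q$ given by
\[
\eta^2\leq m_j^0\leq2B_j,\qquad S_j+\frac T{2D_j}\leq M_j^0\leq\frac{\lambda_jT}2 .
\]

To define the initial data, let $g_j=(b_j+a_{j+1})/2$. Fix a smooth $\omega:[a_1,b_k]\to[0,1]$ with simple zeros at the ends, nondegenerate maxima $\omega(c_j)=1$, nondegenerate minima $\omega(g_j)=0$, and no other critical points. Let $\xi_j$ be a smooth cutoff which equals $1$ on $[a_j+2\eta,b_j-2\eta]$, vanishes outside $[a_j+\eta,b_j-\eta]$, is monotone on each side of $c_j$, and has $|\xi_j'|\leq2T$. Let $\zeta_j$ equal $1-\xi_j-\xi_{j+1}$ on $[c_j,c_{j+1}]$ and $0$ elsewhere. We start the flow at time $-T$ from $\{|y|^2=f_\sigma(x)\}$, where
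\[
f_\sigma=\eta^4\omega+\sum_j\big((M_j^0)^2-\eta^4\big)\xi_j+\sum_j(m_j^0)^2\zeta_j.
\]
This hypersurface is admissible, with tips of height $M_j^0$ at $c_j$ and necks of height $m_j^0$ at $g_j$. Its profile satisfies
\begin{equation}\label{init}
\begin{gathered}
u\geq M_j^0-1\ \text{ on }[a_j+2\eta,b_j-2\eta],\\
u\leq2m_j^0\ \text{ on }[b_j-\eta,a_{j+1}+\eta],\qquad\psi\geq\frac{u}{u+|f_\sigma'|}\geq\frac u{T^4}.
\end{gathered}
\end{equation}
The flow stays in $\{a_1\leq x\leq b_k\}$. While it is admissible we use the notation $p_j,q_j,M_j,m_j$ of the introduction, and we let $q_0$ and $q_k$ denote the poles. Put
\[
\widehat M_j(t)=M_j(t)+\frac t{2D_j}.
\]
We follow the flow as long as the following constraints hold for all $j$:
\begin{enumerate}[label=(C\arabic*)]
\item $m_j(t)\geq\eps_j(t)$;
\item $\max_{s\leq t}m_j(s)\leq B_j(1+|t|/T)$;
\item $\min_{s\leq t}\widehat M_j(s)\geq S_j+1-|t|/T$;
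\item $M_j(t)\leq L_j(t)$.
\end{enumerate}
They hold at $t=-T$, and (C1) and (C4) hold strictly there. By (C2) and (C3) we have $m_j\leq2B_j$ and $M_j\geq S_j$. In particular, consecutive critical values differ by at least $1$.

The first lemma shows that each pancake keeps to its own slab.

\begin{lem}\label{loc}
Suppose the flow is admissible and satisfies (C2) and (C3) on $[-T,t_1]$. Then for $-T\leq t_0\leq t\leq t_1$:
\begin{enumerate}
\item $q_j(t)\in(c_j,c_{j+1})$ and $m_j(t)=\min_{[c_j,c_{j+1}]}u(\cdot,t)$ for $1\leq j<k$;
\item $\widehat M_j(t)\leq\widehat M_j(t_0)+D_j$;
\item $u(x,t)\geq M_j(t)-\Phi_j(d)$ for $x\in[a_j+2\eta+d,\,b_j-2\eta-d]$;
\item if $m_j(t_0)\geq B_j$, then $m_j(t)\geq B_j/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume that $q_j(s)\in[c_j,c_{j+1}]$ for all $1\leq j<k$ and all $s\leq t$. We prove (2) and (3) at time $t$. Taking $d=w_j/4$ in (3) then gives
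\begin{equation}\label{center}
u(c_j,t)\geq3\max\{B_{j-1},B_j\}.
\end{equation}
So no neck can reach a point $c_j$, and (1) follows by continuity. Write $D=D_j$.

For (2), we work on $q_{j-1}(s)\leq x\leq q_j(s)$, where $|x-c_j|\leq D$. There
\[
\bar u(x,s)=M_j(t)-\frac D4+\frac{t-s}{2D}-\frac{(x-c_j)^2}{2D}\geq M_j(t)-\frac{3D}4+\frac{t-s}{2D}
\]
is a supersolution of \eqref{graph}, and it exceeds $u$ at both endpoints. If (2) failed, then $\bar u>u$ at time $t_0$. The same would then hold at time $t$, which is false at $p_j(t)$.

For (3), take the fast oval with parameter $\lambda=1/(4nD)$ whose slab has right wall $x=b_j-2\eta$ and whose radius at time $t$ is $\ell(t)=M_j(t)-D-2\geq1/\lambda$. By (2), for $s\leq t$,
\[
\ell(s)\leq\ell(t)+\frac{t-s}{2D}\leq M_j(s)-2 .
\]
Consider the part of the oval in $\{x\geq p_j(s)\}$. It lies inside the flow at $s=-T$ by \eqref{init}, and it cannot touch the flow on the hyperplane $x=p_j(s)$. So it stays inside. Since $\lambda w_j<\pi/2$, formula \eqref{oval} now gives
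\[
u(x,t)\geq\ell(t)-\frac1\lambda\log\frac2{\sin\lambda d}=M_j(t)-\Phi_j(d)
\]
for those $x$ in (3) with $x\geq p_j(t)$. The oval with left wall $x=a_j+2\eta$ handles $x\leq p_j(t)$.

For (4), let $l=c_{j+1}-c_j\leq B_j/4N$. The function $B_j/2+(x-c_j)^2/(2l)$ is a stationary subsolution of \eqref{graph} on $[c_j,c_{j+1}]$ with values in $[B_j/2,B_j]$. By (1) and \eqref{center} it lies below $u$ from time $t_0$ on.
\end{proof}

\begin{lem}\label{reg}
Suppose the flow is admissible and satisfies (C1)--(C4) on $[-T,t_1)$, where $t_1\leq0$. Then $\psi\geq\chi_j^{\rm tip}$ over $[q_{j-1},q_j]$, and the flow is smooth and admissible up to and slightly beyond $t_1$. Moreover, on any bounded range of $(x,t)$ with $-T+1\leq t\leq t_1$, the curvature and its derivatives have bounds independent of $\sigma$, of $T$ and of the subinterval of $J$.
\end{lem}

\begin{proof}
At time $-T$ the heights over $[q_{j-1},q_j]$ are at most $\frac23L_j(-T)$. So $\chi_j^{\rm tip}\leq re^{-cT}\leq\psi$ there, for some $c>0$ and all large $T$, by \eqref{init}. By (C4), Lemma \ref{comp} applies and gives $\psi\geq\chi_j^{\rm tip}$.

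In particular $\psi\geq\gamma r$, that is $|(u^2)_x|\leq2/\gamma$, with $\gamma>0$ uniform on bounded ranges of $(x,t)$. Theorem \ref{interior}(1), with $e$ a radial direction, now bounds the curvature away from the axis. By (C1), only the first and last sheets come near the axis. These are graphs of bounded oscillation over $\{|y|<S_1\}$ and $\{|y|<S_k\}$, so Theorem \ref{interior}(2) applies to them.

The flow therefore extends smoothly past $t_1$. Since $\psi\geq\gamma r$, it has the form $\{|y|^2=f\}$ at time $t_1$, where $f$ is smooth with simple zeros. By Theorem \ref{sturm}(1), a degenerate critical point at time $t_1$ would be a limit of two consecutive critical points. This is impossible, because their heights differ by at least $1$.
\end{proof}

Let $\tau(\sigma)\in[-T,0]$ be the supremum of the times up to which the flow is admissible and satisfies (C1)--(C4). By Lemma \ref{reg}, the flow is admissible slightly beyond $\tau$. Hence, if $\tau<0$, some constraint is an equality at time $\tau$. The next lemma is the transversality statement that drives the construction.

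\begin{lem}\label{exit}
If a constraint is an equality at a time $t_1\leq\tau$ with $t_1<0$, then it fails at all slightly later times. Consequently $\tau$ is continuous on $Q$.
\end{lem}

\begin{proof}
For (C2) and (C3) this holds because both sides are monotone, in opposite directions, and the right side is strictly monotone. For the other two constraints we may assume that $t_1>-T$ is the first time of equality.

\smallskip
\textbf{Claim 1: If $m_j(t_1)=\eps_j(t_1)$, then $\dot m_j(t_1)<\dot\eps_j(t_1)$.}

At time $-T$ we have $r\geq\eta^2$ over $[p_j,p_{j+1}]$. So there $\chi_j^{\rm neck}\leq\eps_j(-T)T^2+e^{-T}\leq T^{-6}\leq\psi$. By (C4) and Lemmas \ref{comp} and \ref{neck}, $\psi\geq\chi_j^{\rm neck}$ over $[p_j,p_{j+1}]$ for $t<t_1$, and hence also for $t=t_1$. At that time put $z=x-q_j$ and expand
\[
s=u-\eps_j=\tfrac12\kappa z^2+cz^3+O(z^4),\qquad\kappa>0 .
\]
Then
\begin{align*}
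\psi&=1-\kappa s-2\kappa cz^3+O(s^2),\\
\chi_j^{\rm neck}&=1-(N/\eps_j+\dot\eps_j)s+As^{7/4}+O(s^2).
\end{align*}
On a side of the neck where $cz\geq0$, the inequality $\psi\geq\chi_j^{\rm neck}$ forces $\kappa<N/\eps_j+\dot\eps_j$. Since $\dot m_j=\kappa-N/m_j$, the claim follows.

\smallskip
\textbf{Claim 2: If $M_j(t_1)=L_j(t_1)$, then $M_j>L_j$ just after $t_1$.}

Let $\underline u$ be the subsolution of Lemma \ref{tip} centered at $x_0=p_j(t_1)$. By the last part of Lemma \ref{comp}, $\psi>\chi_j^{\rm tip}$ at time $t_1$ inside both sheets adjacent to this tip. Integrating the first equation of \eqref{sheet} down from the common tip shows that $u>\underline u$ for $0<|x-x_0|\leq\delta$, for some $\delta>0$. For a short time the inequality persists at $x_0\pm\delta$. The strong maximum principle then gives $M_j(t)\geq u(x_0,t)>L_j(t)$, as claimed.

\smallskip
It follows that all constraints are strict on $[-T,\tau)$, and that one of them fails just after $\tau$ if $\tau<0$. The flow and its nondegenerate critical values depend continuously on $\sigma$. So the first fact makes $\tau$ lower semicontinuous, and the second makes it upper semicontinuous.
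\end{proof}

\begin{prop}\label{shoot}
For all large $T$ there is $\sigma\in Q$ with $\tau(\sigma)=0$, $m_j(0)=\rho_j$ and $M_j(0)=R_j$ for all $j$.
\end{prop}

\begin{proof}
Consider the continuous map $Q\to\R^{2k-1}$ with components $m_j(\tau)-\rho_j$ and $\widehat M_j(\tau)-R_j$. We check that each component is negative on the lower face and positive on the upper face of the corresponding coordinate.
\begin{itemize}
\item If $m_j^0=2B_j$, then (C2) is an equality at $-T$. So $\tau=-T$ and $m_j(\tau)>\rho_j$.
\item If $M_j^0=S_j+T/(2D_j)$, then (C3) is an equality at $-T$. So $\tau=-T$ and $\widehat M_j(\tau)=S_j<R_j$.
\item If $m_j^0=\eta^2$, then \eqref{init} and Lemma \ref{torus} with $h=\eta$ give $m_j(\tau)\leq u(g_j,\tau)<\eta<\rho_j$.
\item If $M_j^0=\lambda_jT/2$, then the fast oval centered at $c_j$ with parameter $2\pi/w_j$ and radius $M_j^0-2$ starts inside the flow. Its radius decreases at rate at most $2\lambda_j/5$, and $1/(2D_j)\leq\lambda_j/100$. So $\widehat M_j(\tau)\geq\frac9{100}\lambda_jT-2>R_j$.
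\end{itemize}
By the Poincar\'e--Miranda theorem \cite{Mir}, a continuous map of a box with these signs on its faces has a zero.

At such a zero no constraint is an equality at time $\tau$. Indeed, by Lemmas \ref{loc} and \ref{tip}, equality in (C1), (C2), (C3) or (C4) would imply, respectively,
\begin{equation}\label{tight}
m_j(\tau)<\frac{\rho_j}2,\quad m_j(\tau)\geq\frac{3\rho_j}2,\quad\widehat M_j(\tau)\leq R_j-1,\quad\widehat M_j(\tau)\geq R_j+1 .
\end{equation}
Hence $\tau=0$.
\end{proof}

If the data are symmetric under $x\mapsto-x$, we make all choices symmetrically and run the same argument on the smaller box of symmetric parameters. This produces a symmetric flow.

\subsection{The ancient limit and its properties}

\begin{proof}[Proof of the existence part of Theorem \ref{main}]
Exhaust $J$ by finite subintervals, and apply Proposition \ref{shoot} to them with $T\to\infty$. By Lemma \ref{reg} and (C4), a subsequence of the resulting flows converges locally smoothly to a flow $\Sigma_t$, $t\leq0$. The bound on $(u^2)_x$, together with (C1) and the graphical description of the end sheets, shows that $\Sigma_t$ is the rotation of a graph and is connected and properly embedded. It lies in the required open region by the strong maximum principle.

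By Theorem \ref{sturm}(1), a degenerate critical point of the limit would give the approximating flows two arbitrarily close critical points at a slightly earlier time. As in Lemma \ref{reg}, this is impossible. So the critical points of the limit are nondegenerate, and they are the limits of the $p_j$ and $q_j$. This proves (a), (1) and (4). Lemma \ref{loc} passes to the limit with $\eta=0$, and gives
\begin{equation}\label{grow}
M_j(t)\geq R_j-D_j+\frac{|t|}{2D_j},\qquad u(\cdot,t)\geq M_j(t)-\Phi_j(d)\ \text{ on }[a_j+d,b_j-d].
\end{equation}
This is the first half of (b). Three claims finish the proof.

\smallskip
\textbf{Claim 1: If $n\geq3$, then $u$ is locally uniformly bounded on each gap.}

Take a catenoid with neck radius at least $5B_j$ whose domain is longer than $c_{j+1}-c_j$. Let $U^-$ be its translate whose domain begins at $b_j$, and $U^+$ the translate whose domain ends at $a_{j+1}$. For an approximating flow we have $u<U^-$ on $(b_j,q_j]$ at time $-T$, by \eqref{init}. This persists, because $U^-\to\infty$ at $b_j$ and $u(q_j(t),t)\leq2B_j$. Likewise $u<U^+$ on $[q_j(t),a_{j+1})$. Hence $u\leq\max\{U^-,U^+\}$ on the gap at all times.

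\smallskip
\textbf{Claim 2: If $b_j=a_{j+1}$, then $q_j(t)\to b_j$ and $m_j(t)\to0$ as $t\to-\infty$.}

The first limit follows from \eqref{grow} and $m_j\leq2B_j$. For the second, let $0<\delta<\min\{w_j,w_{j+1}\}$ and $h=\delta/(8N)$. Suppose that $m_j(t_0)\geq\delta$ for a very negative $t_0$. On $|x-b_j|\leq h$ and $t_0\leq t\leq t_0+8hB_j$, the function
\[
\frac\delta2+\frac{t-t_0}{4h}+\frac{(x-b_j)^2}{2h}
\]
is a subsolution of \eqref{graph}. It lies below $u$ at time $t_0$, and also at $x=b_j\pm h$ by \eqref{grow}. Thus $m_j(t_0+8hB_j)>2B_j$, which is a contradiction.

\smallskip
\textbf{Claim 3: $M_j(t)/|t|\to\pi/w_j$ as $t\to-\infty$.}

Fix a small $\delta>0$. Put $\lambda_\pm=\pi/(w_j\pm4\delta)$ and $G_\pm(x)=\lambda_\pm^{-1}\log\cos\lambda_\pm(x-c_j)$, so that $G_\pm''/(1+(G_\pm')^2)=-\lambda_\pm$. Let $x^-(t)=\max\{q_{j-1}(t),a_j-\delta\}$ and $x^+(t)=\min\{q_j(t),b_j+\delta\}$, with the pole in place of a missing neck. By Claims 1 and 2, $u(x^\pm(t),t)$ stays bounded as $t\to-\infty$.

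Fix $t_1$ very negative and let $t_0<t_1$. The supersolution
\[
u(c_j,t_1)-1+\lambda_+(t_1-t)+G_+(x)
\]
exceeds $u$ at $x^\pm(t)$ for all $t\leq t_1$, but not at $(c_j,t_1)$. So it cannot exceed $u$ on all of $[x^-,x^+]$ at time $t_0$. Hence $M_j(t_0)\geq\lambda_+(t_1-t_0)-C$ with $C$ independent of $t_0$.

In the other direction, by \eqref{grow} we may assume that $N/u\leq\delta$ on $[a_j+2\delta,b_j-2\delta]$ for $t\leq t_1$. On the interior of this interval, $u$ then stays above
\[
M_j(t_0)-\Phi_j(2\delta)-(\lambda_-+\delta)(t-t_0)+G_-(x)
\]
for $t_0\leq t\leq t_1$. Hence $M_j(t_0)\leq(\lambda_-+\delta)(t_1-t_0)+C$. Letting $t_0\to-\infty$ and then $\delta\to0$ proves the claim. The rest of (2) follows from \eqref{grow}, since $u\leq M_j$ on $[a_j+d,b_j-d]$ for very negative $t$.
\end{proof}

\subsection{Gaps are impossible when $n=2$}
The following lemma completes the proof of Theorem \ref{main}.

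\begin{lem}
If $n=2$ and there is a stack over $\cI$, then $b_j=a_{j+1}$ for all $j$.
\end{lem}

\begin{proof}
Suppose that $[x_0-2h,x_0+2h]\subset(b_j,a_{j+1})$. Then $u$, and hence $m_j$, is bounded on this interval as $t\to-\infty$. Let $l=c_{j+1}-c_j$, and let $\Sigma_t'(\varrho)$ be the part of $\Sigma_t$ with $c_j\leq x\leq c_{j+1}$ and $r\leq\varrho$. For fixed large $\varrho$ and very negative $t$, this consists of the pieces of the two sheets at the neck $q_j$ with $m_j\leq r\leq\varrho$. Its area is at most $2\pi(\varrho l+\varrho^2)$.

Let $\zeta(r)$ be a cutoff which equals $1$ for $r\leq\varrho$ and $0$ for $r\geq2\varrho$, with $|\zeta'|\leq2/\varrho$. The area element is $d\mu=2\pi u\psi^{-1}dx$. So, with integrals over $\Sigma_t'(2\varrho)$,
\[
\frac d{dt}\int\zeta^2d\mu\leq-\frac12\int\zeta^2H^2d\mu+2\int(\zeta')^2\psi^2d\mu\leq-\frac12\int\zeta^2H^2d\mu+\frac{32\pi l}\varrho .
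\]
Since $\int\zeta^2d\mu$ stays bounded, $\liminf_{t\to-\infty}\int_{\Sigma_t'(\varrho)}H^2d\mu\leq64\pi l/\varrho$. We can therefore choose $t_i\to-\infty$ such that $\int_{\Sigma'_{t_i}(\varrho)}H^2d\mu\to0$ for every $\varrho$, and such that $m_j(t_i)$ has a limit $m$.

On both sheets $(r\psi)_r=rH$, and $r\psi=m_j$ at the neck. By the Cauchy--Schwarz inequality, $r\psi\to m$ along the sequence, uniformly for $r\leq\varrho$. By \eqref{sheet}, each sheet has $x$-extent at least $\int\psi\,dr$. If $m>0$ this gives $l\geq m\log(\varrho/m)$ for all large $\varrho$, which is absurd. So $m=0$, and $\psi\to0$ uniformly on $\{\theta h\leq r\leq\varrho\}$, with $\theta$ as in Lemma \ref{torus}.

By \eqref{sheet} again, the set of $x\in[c_j,c_{j+1}]$ with $\theta h\leq u(x,t_i)\leq\varrho$ has measure tending to $0$. Take $\varrho$ larger than the bound for $u$ on $[x_0-2h,x_0+2h]$. The set of $x\in[c_j,c_{j+1}]$ with $u(x,t_i)<\theta h$ is an interval, so for large $i$ it contains $[x_0-h,x_0+h]$. Since the flow is smooth up to time $0$, this contradicts Lemma \ref{torus}.
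\end{proof}

\subsection{A closed solution sweeping out a halfspace}

\begin{proof}[Proof of Theorem \ref{closed}]
Take $(a_j,b_j)=(j-1,j)$ for $j\geq1$, and $D_j=D=3$. We repeat Section \ref{old}, but now each pancake has its own final time, after which it is absorbed by its neighbor.

Let $C_0$ be the gradient bound of Theorem \ref{interior}(2) for oscillation $3$. Choose $r_0\geq1$ so large that $U_{r_0}\leq2r_0$ and $|U_{r_0}'|<1/C_0$ on $[-3,3]$. Take all $\rho_j=\rho=2r_0+2$. The constants $B,S,\lambda$ and $R=R^*$ are then independent of $j$, and we use one function $L$, with $L(0)\geq R+1$. Let $\Theta$ be large in terms of $n$ and $R$, and put $t_j=-(j-1)\Theta$. Let $\eps$ come from Lemma \ref{neck} with $L_0=L(0)+3\lambda\Theta$, and with $\eps(0)<\rho/2$. Define
\[
L_j(t)=L(t-t_j),\qquad\eps_{j-1}(t)=\eps(t-t_j),\qquad\widehat M_j(t)=M_j(t)+\frac{t-t_j}{2D},
\]
and shift the barriers in the same way.

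Fix $k$ and take $T$ large. We use the same initial data as before, except that the lower endpoint for $M_j^0$ is now $S+(t_j+T)/(2D)$. The constraints (C1)--(C4) on $M_j$ and $m_{j-1}$ are imposed only for $t\leq t_j$. For $2\leq i\leq k$ we add one more constraint:
\begin{enumerate}[label=(C5)]
\item if $t\geq t_i$, then $t\leq t_i\min\{1,\delta_i\}$, where $\delta_i=|m_{i-1}(t_i)-\rho|+|M_i(t_i)-R|$.
\end{enumerate}
Thus we stop at $t_i$ when $\delta_i\geq1$, and (C5) is no restriction when $\delta_i=0$. Up to time $t_k$, Lemmas \ref{loc} and \ref{reg} hold unchanged.

\smallskip
\textbf{Claim 1: Let $1\leq j<k$. While the constraints hold, the flow stays smooth on $[t_{j+1},t_j]$. It lies in $\{x\leq j+2\}$, and the estimates of Lemmas \ref{loc} and \ref{reg} hold for the first $j$ tips and $j-1$ necks, with curvature bounds on the whole hypersurface. For $t\geq t_{j+1}+\Theta/2$ it is admissible with $j$ tips and lies in $\{x\leq j+1\}$.}

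We use downward induction on $j$. So on $[t_{j+1}-1,t_{j+1}]$ the flow is admissible with $j+1$ tips and lies in $\{x\leq j+2\}$, and it remains in that halfspace afterwards. If we continue past $t_{j+1}$, then $\delta_{j+1}<1$. That is, $m_j>2r_0+1$ and $M_{j+1}<R+1$ at time $t_{j+1}$.

As long as the pair $q_j,p_{j+1}$ survives, $\frac d{dt}M_{j+1}^2\leq-2N$. So its heights stay below $R+1$, and it survives for a time at most $(R+1)^2/2<\Theta/2$. Meanwhile (C3) gives $M_j\geq S+\Theta/(4D)$, which we may take to be much larger than $R$. By Theorem \ref{sturm}, no new critical points appear, and this pair is the only one that can collide. After the collision it is gone.

The proof of Lemma \ref{loc} needs one change. In part (2) for the $j$-th tip, we replace the endpoint $q_j$ by the right pole from time $t_{j+1}$ on. This is legitimate, since the larger interval still lies in $|x-c_j|\leq D$, and since at time $t_{j+1}$ we have $\bar u\geq S-D+\Theta/(2D)>R+1>u$ on the added piece. Part (3) follows as before. In particular $u(c_j,t)>R+1$ while the pair survives, so the pair stays to the right of $c_j$.

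Next, the tip estimate $\psi\geq\chi_j^{\rm tip}$ holds on the whole arc from $q_{j-1}$ to the right pole. Indeed, on this arc all heights are at most $L_j(t)$ for $-T\leq t\leq t_j$, and at most $\frac23L_j(-T)$ initially. So Lemma \ref{comp} applies from time $-T$.

We now show that the neck $q_j$ does not pinch. Let $x_0\in[c_j,j+2]$ and $U=U_{r_0}(\cdot-x_0)$. On $[t_{j+1}-1,t_{j+1}]$ the last sheet is a graph over $\{|y|<S\}$ with oscillation at most $3$. So at time $t_{j+1}$ it has $u_x\leq-1/C_0<U'$ wherever $u\leq2r_0$. At that time we also have $u>2r_0\geq U$ on $[c_j,p_{j+1}]$. Hence $u-U$ has exactly one zero to the right of $c_j$.

At later times $u-U$ is positive at $c_j$, by \eqref{center}, and negative near the pole. By Theorem \ref{sturm}(2) it never has a multiple zero. As $x_0$ was arbitrary, no critical point to the right of $c_j$ ever has height $r_0$. So the heights of $q_j$ and $p_{j+1}$ stay above $r_0$, and the part of the curve to the right of $p_j$ with $r<r_0$ is a single graph over $\{|y|<r_0\}$. The curvature bounds now follow as in Lemma \ref{reg}.

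Finally, put $s=t-t_{j+1}+1$ and
\[
v(r,t)=2e^{(R+1)^2/4}\,s^{-N/2}e^{-r^2/4s}.
\]
Then $v_t\geq v_{rr}/(1+v_r^2)+Nv_r/r$, so the graph $x=c_{j+1}+v$ is an outer barrier. At time $t_{j+1}$ the flow lies to its left, because the part with $x\geq c_{j+1}$ has $r<R+1$ and $x\leq j+2$. For large $\Theta$ we have $v\leq1/2$ once $s\geq\Theta/2$. This gives $x\leq j+1$ and proves the claim.

\smallskip
\textbf{Claim 2: For some $\sigma$ the constraints hold up to time $0$.}

Let $\tau(\sigma)$ be the last time up to which they hold. The proof of Lemma \ref{exit} shows that a constraint on $M_i$ or $m_{i-1}$ which is an equality before $t_i$ fails immediately afterwards. If $i\geq2$ and it is an equality at $t_i$, then $\delta_i\geq1$ by \eqref{tight}, so $\tau=t_i$ by (C5). Hence all constraints are strict before $\tau$. If $\tau<0$, then either one of (C1)--(C4) fails just after $\tau$, or $\tau=t_i\min\{1,\delta_i\}$ for some $i$. Each $\delta_i$ is continuous in $\sigma$ where it is defined. So, as before, $\tau$ is continuous.

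Put $\tau_j=\min\{\tau,t_j\}$, and consider the continuous map with components $m_{j-1}(\tau_j)-\rho$ and $\widehat M_j(\tau_j)-R$. It has the same signs on the faces as in Proposition \ref{shoot}, so it has a zero. At a zero, $\delta_i=0$ whenever $t_i\leq\tau$. By \eqref{tight}, none of the constraints (C1)--(C4) in force at time $\tau$ is an equality. Hence $\tau=0$, proving the claim.

\smallskip
Now let $k\to\infty$ and $T\to\infty$. On $[t_{j+1},0]$ these flows lie in the compact region $\{0\leq x\leq j+2,\ r\leq L(t_{j+1})\}$. They satisfy curvature bounds there, a bound on $(u^2)_x$, and a positive lower bound on the neck radii, all independent of $k$ and $T$. A subsequence therefore converges smoothly to an ancient flow of embedded, rotationally symmetric spheres, which lies in $\{x>0\}$ by the strong maximum principle.

For $t\leq t_j$, (C3) gives $M_j(t)\geq S+(t_j-t)/(2D)$. By Lemma \ref{loc}(3), the profile of the limit thus tends to $\infty$ as $t\to-\infty$ at every point of every interval $(j-1,j)$. Hence the convex hull of $\bigcup_t\Sigma_t$ is $\{x>0\}$.
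\end{proof}

\end{document}
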